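\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\icol}{icol}
\DeclareMathOperator{\nneg}{neg}
\newcommand{\g}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\un}{\underline{n}}

\title{Enumerating Wreath Products Via Barred Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

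\begin{document}

\begin{abstract}
Biagioli and Zeng determined the distributions of $(\des_G,\maj,\ell_G,\col)$ and of $(\des_G,\ides_G,\maj,\imaj,\col,\icol)$ on the group of colored permutations. We give short, self-contained proofs of both formulas. The first is obtained by deleting the letter of largest absolute value from a barred permutation, and the second by inserting bars twice. Neither parabolic quotients nor colored biwords are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about descents, major index and inversions on the symmetric group $S_n$ is contained in two formulas of Garsia and Gessel~\cite{gg79}:
\begin{equation}\label{e:gg1}
\sum_{n\geq 0}\frac{u^n}{(t;q)_{n+1}[n]_p!}\sum_{\s\in S_n}t^{\des(\s)}q^{\maj(\s)}p^{\inv(\s)}
=\sum_{k\geq 0}t^k\prod_{i=0}^{k}e[q^iu]_p
\end{equation}
and
\begin{equation}\label{e:gg2}
\sum_{n\geq 0}u^n\sum_{\s\in S_n}
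\frac{t_1^{\des(\s)}q_1^{\maj(\s)}}{(t_1;q_1)_{n+1}}\,
\frac{t_2^{\des(\s^{-1})}q_2^{\maj(\s^{-1})}}{(t_2;q_2)_{n+1}}
=\sum_{k_1,k_2\geq 0}\frac{t_1^{k_1}t_2^{k_2}}{(u;q_1,q_2)_{k_1+1,k_2+1}}.
\end{equation}
Signed and colored versions were found by Reiner~\cite{re93}. Working with different statistics, suited to the flag-major index, Biagioli and Zeng~\cite[Theorems 5.1 and 7.1]{bz} extended both formulas to $G(r,n)=\mathbb Z_r\wr S_n$. Their two main theorems are Theorems~\ref{t:four} and~\ref{t:six} below, which we reprove for all $r$ and with all parameters.

The proofs in \cite{bz} start from a bijection between colored sequences and pairs consisting of a colored permutation and a partition. Each theorem then has a difficult step of its own. For the first it is a formula for the length on a quotient of $G(r,n)$. This is derived from a length-additive parabolic factorization and from the length generating functions of the group and its parabolic subgroups \cite[\S 4]{bz}. The companion paper on the case $r=2$ refers to the argument of \cite[Lemma 3.1]{re93} for this step \cite{bzB}, and Xiong's extension to other orders takes it from \cite{bz} as an input \cite{xi}. For the second theorem the difficult step is a bijection on colored biwords, checked case by case in both directions \cite[\S 6]{bz}. The six-variate formula of \cite{xi} also uses biwords, and concerns a different order.

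Here the first step is replaced by a single induction, which comes down to cutting the sum $1+p+\cdots+p^{n-1}$ into consecutive pieces (Lemma~\ref{l:length}). The second step is removed. We expand $t^{\des}q^{\maj}/(t;q)_{n+1}$ for arbitrary words of integers (Lemma~\ref{l:bars}), and code a barred signed permutation by a word that has the descents of the inverse permutation (Proposition~\ref{p:code}). The same expansion can then be used again, and the product formula is read off.

The tools are classical. Barred permutations go back at least to Gessel and Stanley~\cite{gs78}. Moynihan~\cite{mo} uses bars with the same weights for signed multiset permutations, and Petersen~\cite{pe} uses two families of bars to prove \eqref{e:gg2} at $q_1=q_2=1$. Our code is the sorting correspondence of \cite{gg79,re93,bzB} with a bound on the entries, read in the symmetric notation for signed permutations \cite[\S 8.1]{bb05}. The passage from colors to signs is that of \cite[\S 7]{re93} and \cite[Lemma 3.14]{bz}. The induction is modeled on the familiar Pascal recurrence for $p$-multinomial coefficients. A related induction for signed permutations with two blocks, not recording the number of negative entries, is given by Dey, Shankar and Sivasubramanian~\cite[Lemma 13]{dss}. Our contribution is to combine these tools so that the constructions of \cite[\S\S 4, 6]{bz} become unnecessary. Everything we use is proved below.

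\section{Definitions and notation}

We write $[m,n]=\{m,m+1,\ldots,n\}$ and $[n]_p=1+p+\cdots+p^{n-1}$, so that $[0]_p=0$. With empty products equal to $1$, put
\begin{gather*}
(t;q)_n=\prod_{i=0}^{n-1}(1-tq^i),\qquad
(u;q_1,q_2)_{m,n}=\prod_{i=0}^{m-1}\prod_{j=0}^{n-1}(1-uq_1^iq_2^j),\\
[n]_p!=\prod_{i=1}^n[i]_p,\qquad
[\hat n]_{z,p}!=\prod_{i=1}^n(1+zp^i)[i]_p,\\
e[u]_p=\sum_{n\geq0}\frac{u^n}{[n]_p!},\qquad
\hat e[u]_{z,p}=\sum_{n\geq0}\frac{u^n}{[\hat n]_{z,p}!}.
\end{gather*}
All series are formal.

Let $w=w_1\cdots w_n$ be a word over a totally ordered alphabet containing $0$, and set $w_0=0$. Its \emph{descent set} is
\[
\Des(w)=\{i\in[0,n-1]\mid w_i>w_{i+1}\}.
\]
The size of this set is $\des(w)$ and the sum of its elements is $\maj(w)$. The number of pairs $1\leq i<j\leq n$ with $w_i>w_j$ is $\inv(w)$.

Fix $r\geq1$. An element of $G(r,n)$ is a word $\g=\s(1)^{c_1}\cdots\s(n)^{c_n}$ with $\s\in S_n$ and \emph{colors} $c_i\in[0,r-1]$; the color $0$ is not written. If $\g$ has the letter $j^c$ in position $i$, then $\g^{-1}$ has the letter $i^{c'}$ in position $j$, where $c'\equiv-c\pmod r$. The statistics $\des_G=\des$, $\maj$ and $\inv$ refer to the order
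\begin{equation}\label{e:order}
n^{r-1}<\cdots<n^1<\cdots<1^{r-1}<\cdots<1^1<0<1<\cdots<n.
\end{equation}
As in \cite[\S 2]{bz}, the \emph{length} and the \emph{color weight} are
\[
\ell_G(\g)=\inv(\g)+\sum_{c_i\neq0}(\s(i)+c_i-1),\qquad
\col(\g)=\sum_{i=1}^nc_i.
\]
The statistics $\ides_G$, $\imaj$, $\icol$ are $\des_G$, $\maj$, $\col$ evaluated at $\g^{-1}$.

The group $B_n$ of \emph{signed permutations} consists of the bijections $\be$ of $[-n,n]$ with $\be(-i)=-\be(i)$. We identify $\be$ with the word of integers $\be(1)\cdots\be(n)$, denote by $\nneg(\be)$ its number of negative letters, and set
\begin{equation}\label{e:length}
\ell(\be)=\inv(\be)+\sum_{1\leq i\leq n,\ \be(i)<0}|\be(i)|.
\end{equation}

\begin{lemma}[From colors to signs]\label{l:colors}
For $\g\in G(r,n)$, let $\bar\g\in B_n$ be obtained by replacing each letter $j^c$ with $c\neq0$ by $-j$. Then $\Des(\g)=\Des(\bar\g)$ and $\Des(\g^{-1})=\Des(\bar\g^{\,-1})$. Moreover, for $\be\in B_n$,
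\begin{align}
\sum_{\bar\g=\be}p^{\ell_G(\g)}a^{\col(\g)}
&=p^{\ell(\be)}\Bigl(\sum_{c=1}^{r-1}a^cp^{c-1}\Bigr)^{\nneg(\be)},\label{e:col1}\\
\sum_{\bar\g=\be}a^{\col(\g)}b^{\col(\g^{-1})}
&=\Bigl(\sum_{c=1}^{r-1}a^cb^{r-c}\Bigr)^{\nneg(\be)}.\label{e:col2}
\end{align}
\end{lemma}

\begin{proof}
The letters of $\g$ have distinct underlying integers, so by \eqref{e:order} the replacement preserves their comparisons with each other and with $0$. It also commutes with taking inverses. To recover $\g$ from $\be$, choose a color $c\in[1,r-1]$ independently for each negative letter. That letter contributes $c$ to $\col(\g)$, $r-c$ to $\col(\g^{-1})$, and $c-1$ to $\ell_G(\g)-\ell(\be)$.
\end{proof}

\section{Encoding barred permutations}

\begin{definition}[Barred words]
Let $w=w_1\cdots w_n$ be a word of integers. A \emph{$k$-barring} of $w$ is a way of inserting $k$ bars in $0\,w_1\cdots w_n$, to the right of the initial $0$, so that each of the resulting $k+1$ \emph{blocks} is weakly increasing. Empty blocks are allowed. We number the blocks $0,\ldots,k$ from left to right. The \emph{type} of the barring is $\un=(n_0,\ldots,n_k)$, where $n_i$ is the number of letters of $w$ in block $i$; the initial $0$ is not counted.
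\end{definition}

Since block $0$ begins with $0$, it contains no negative letter.

\begin{lemma}\label{l:bars}
For every word $w$ of $n$ integers,
\[
\frac{t^{\des(w)}q^{\maj(w)}}{(t;q)_{n+1}}
=\sum_{k\geq0}t^k\sum_{k\text{-barrings of }w}\ \prod_{i=0}^kq^{(k-i)n_i}.
\]
\end{lemma}

\begin{proof}
Give weight $tq^j$ to each bar in the gap following $w_j$, for $j\in[0,n]$. This gap may hold any number of bars, except that it must hold at least one if $j\in\Des(w)$. The total weight of all barrings is therefore the left-hand side. In the weight of a $k$-barring, the exponent of $q$ counts the pairs formed by a letter of $w$ and a bar to its right. A letter in block $i$ belongs to $k-i$ such pairs.
\end{proof}

\begin{definition}[The code]
The \emph{code} of a $k$-barred signed permutation $\be\in B_n$ is the word $x=x_1\cdots x_n$, where $x_j=i$ if the letter $j$ lies in block $i$, and $x_j=-i$ if the letter $-j$ lies in block $i$.
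\end{definition}

\begin{proposition}\label{p:code}
The code is a bijection from the $k$-barred elements of $B_n$ onto $[-k,k]^n$. It preserves the number of negative letters, $n_i$ is the number of $j\in[1,n]$ with $|x_j|=i$, and
\[
\Des(\be^{-1})=\Des(x).
\]
\end{proposition}

\begin{proof}
A word $x\in[-k,k]^n$ assigns a sign and a block to each of $1,\ldots,n$, with no negative sign in block $0$. Each block can then be arranged increasingly in exactly one way. This proves everything but the last assertion.

Write out $\be(-n)\cdots\be(-1)\,0\,\be(1)\cdots\be(n)$ and add the mirror images of the bars. We obtain $2k+1$ increasing blocks, which we number $-k,\ldots,k$. For $j\in[0,n]$, the letter $j$ has position $\be^{-1}(j)$ and lies in block $x_j$. As the blocks increase, $j+1$ stands to the left of $j$ if and only if it lies in an earlier block. Thus $\be^{-1}(j)>\be^{-1}(j+1)$ if and only if $x_j>x_{j+1}$.
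\end{proof}

\begin{example}
Write $\bar m$ for $-m$. The $2$-barring $0\,3\mid\bar4\,\bar1\,5\mid2$ of $\be=3\,\bar4\,\bar1\,5\,2$ has type $(1,3,1)$, and its symmetric form is
\[
\bar2\mid\bar5\,1\,4\mid\bar3\,0\,3\mid\bar4\,\bar1\,5\mid2.
\]
The blocks containing $1,\ldots,5$ give $x=\bar1\,2\,0\,\bar1\,1$, and the positions of these letters give $\be^{-1}=\bar3\,5\,1\,\bar2\,4$. Both words have descent set $\{0,2,3\}$.
\end{example}

\section{The distribution of $(\des_G,\maj,\ell_G,\col)$}

For $\un=(n_0,\ldots,n_k)$, let $A(\un)$ be the sum of $p^{\ell(\be)}z^{\nneg(\be)}$ over all barred signed permutations of type $\un$. It is $0$ if some $n_i$ is negative. The next lemma is the signed form of \cite[Lemma 4.3]{bz}, and we prove it directly from \eqref{e:length}.

\begin{lemma}\label{l:length}
If $n_0,\ldots,n_k\geq0$ have sum $n$, then
\[
A(\un)=\frac{[\hat n]_{z,p}!}{[\hat n_0]_{z,p}!\,[n_1]_p!\cdots[n_k]_p!}.
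\]
\end{lemma}

\begin{proof}
Call the right-hand side $M(\un)$. We use induction on $n$, both sides being $1$ for $n=0$. Let $n\geq1$, and let
\[
L_i=n_0+\cdots+n_{i-1},\qquad R_i=n_{i+1}+\cdots+n_k
\]
be the numbers of letters to the left and to the right of block $i$.

In a barred signed permutation of type $\un$, either $n$ ends some block $i\geq0$, or $-n$ begins some block $i\geq1$. By \eqref{e:length}, deleting this letter lowers the length by $R_i$ in the first case and by $n+L_i$ in the second. In either case what remains is an arbitrary barred signed permutation of type $\un-\varepsilon_i$, where $\varepsilon_i$ is the unit vector of index $i$. Hence
\[
A(\un)=p^{R_0}A(\un-\varepsilon_0)+\sum_{i=1}^k\bigl(p^{R_i}+zp^{n+L_i}\bigr)A(\un-\varepsilon_i).
\]
The induction hypothesis gives
\[
\frac{A(\un-\varepsilon_0)}{M(\un)}=\frac{(1+zp^{n_0})[n_0]_p}{(1+zp^n)[n]_p},\qquad
\frac{A(\un-\varepsilon_i)}{M(\un)}=\frac{[n_i]_p}{(1+zp^n)[n]_p}\quad(i\geq1),
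\]
where both sides vanish if the corresponding entry of $\un$ is $0$. Since $p^{R_0}(1+zp^{n_0})=p^{R_0}+zp^{n+L_0}$, the term of index $0$ takes the same form as the others, and
\[
\frac{A(\un)}{M(\un)}
=\frac{\sum_{i=0}^kp^{R_i}[n_i]_p+zp^n\sum_{i=0}^kp^{L_i}[n_i]_p}{(1+zp^n)[n]_p}.
\]
Both sums in the numerator equal $[n]_p$: they cut $1+p+\cdots+p^{n-1}$ into consecutive pieces of sizes $n_k,\ldots,n_0$ and $n_0,\ldots,n_k$, respectively. So the quotient is $1$.
\end{proof}

\begin{theorem}[{Biagioli--Zeng \cite[Theorem 5.1]{bz}}]\label{t:four}
For every $r\geq1$,
\begin{multline*}
\sum_{n\geq0}\frac{u^n}{(t;q)_{n+1}[\hat n]_{a[r-1]_{ap},p}!}
\sum_{\g\in G(r,n)}t^{\des_G(\g)}q^{\maj(\g)}p^{\ell_G(\g)}a^{\col(\g)}\\
=\sum_{k\geq0}t^k\,\hat e[q^ku]_{a[r-1]_{ap},p}\prod_{i=0}^{k-1}e[q^iu]_p.
\end{multline*}
\end{theorem}

\begin{proof}
Put $z=a[r-1]_{ap}$, the sum in parentheses in \eqref{e:col1}. By Lemma~\ref{l:colors} the left-hand side is
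\[
\sum_{n\geq0}\frac{u^n}{[\hat n]_{z,p}!}\sum_{\be\in B_n}p^{\ell(\be)}z^{\nneg(\be)}\,
\frac{t^{\des(\be)}q^{\maj(\be)}}{(t;q)_{n+1}}.
\]
By Lemmas~\ref{l:bars} and~\ref{l:length}, with $n=n_0+\cdots+n_k$, its coefficient of $t^k$ is
\[
\sum_{n_0,\ldots,n_k\geq0}\frac{A(\un)}{[\hat n]_{z,p}!}\prod_{i=0}^k(q^{k-i}u)^{n_i}
=\hat e[q^ku]_{z,p}\prod_{i=1}^ke[q^{k-i}u]_p.\qedhere
\]
\end{proof}

\section{The distribution of $(\des_G,\ides_G,\maj,\imaj,\col,\icol)$}

For the second theorem we apply Lemma~\ref{l:bars} first to a signed permutation and then to its code.

\begin{theorem}[{Biagioli--Zeng \cite[Theorem 7.1]{bz}}]\label{t:six}
Let $r\geq1$ and $[r-1]_{a,b}=(a^{r-1}-b^{r-1})/(a-b)$. Then
\begin{multline*}
\sum_{n\geq0}u^n\sum_{\g\in G(r,n)}
\frac{t_1^{\des_G(\g)}t_2^{\des_G(\g^{-1})}q_1^{\maj(\g)}q_2^{\maj(\g^{-1})}a^{\col(\g)}b^{\col(\g^{-1})}}
{(t_1;q_1)_{n+1}(t_2;q_2)_{n+1}}\\
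=\sum_{k_1,k_2\geq0}\frac{t_1^{k_1}t_2^{k_2}}
{(u;q_1,q_2)_{k_1+1,k_2+1}\,(ab[r-1]_{a,b}u;q_1,q_2)_{k_1,k_2}}.
\end{multline*}
\end{theorem}

\begin{proof}
Put $z=ab[r-1]_{a,b}$, the sum in parentheses in \eqref{e:col2}. By Lemma~\ref{l:colors} the left-hand side is
\[
\sum_{n\geq0}\sum_{\be\in B_n}u^nz^{\nneg(\be)}\,
\frac{t_1^{\des(\be)}q_1^{\maj(\be)}}{(t_1;q_1)_{n+1}}\,
\frac{t_2^{\des(\be^{-1})}q_2^{\maj(\be^{-1})}}{(t_2;q_2)_{n+1}}.
\]
Expand the first fraction by Lemma~\ref{l:bars}, and replace each barred signed permutation by its code. By Proposition~\ref{p:code}, the coefficient of $t_1^{k_1}$ is
\[
\sum_{n\geq0}\ \sum_{x\in[-k_1,k_1]^n}y_{x_1}\cdots y_{x_n}\,
\frac{t_2^{\des(x)}q_2^{\maj(x)}}{(t_2;q_2)_{n+1}},
\]
where $y_i=uq_1^{k_1-i}$ for $i\geq0$ and $y_{-i}=zuq_1^{k_1-i}$ for $i\geq1$.

Now expand the remaining fraction by Lemma~\ref{l:bars}. The coefficient of $t_2^{k_2}$ is the total weight of all $k_2$-barred words over $[-k_1,k_1]$, a letter $i$ in block $j$ having weight $y_iq_2^{k_2-j}$. Since its blocks are weakly increasing, a barred word is determined by the multiplicity of each letter in each block. These multiplicities are arbitrary, except that block $0$ has no negative letter. The total weight is therefore
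\[
\prod_{i=0}^{k_1}\prod_{j=0}^{k_2}\frac1{1-uq_1^{k_1-i}q_2^{k_2-j}}\cdot
\prod_{i=1}^{k_1}\prod_{j=1}^{k_2}\frac1{1-zuq_1^{k_1-i}q_2^{k_2-j}},
\]
which is the reciprocal of $(u;q_1,q_2)_{k_1+1,k_2+1}(zu;q_1,q_2)_{k_1,k_2}$.
\end{proof}

\section{Specializations}

Some known special cases can be read directly from the lemmas.

Every element of $B_n$ has exactly one barring of type $(0,1,\ldots,1)$. Lemma~\ref{l:length} and \eqref{e:col1} thus give
\[
\sum_{\g\in G(r,n)}p^{\ell_G(\g)}a^{\col(\g)}=[n]_p!\prod_{i=1}^n\bigl(1+ap^i[r-1]_{ap}\bigr).
\]
In \cite[\S 4]{bz} this formula is an ingredient of the proof; here it is a by-product.

If the length is not recorded, the letters of the code can be summed independently. Lemma~\ref{l:colors} with $p=1$, Lemma~\ref{l:bars} and Proposition~\ref{p:code} then yield
\[
\frac{\sum_{\g\in G(r,n)}t^{\des_G(\g)}q^{\maj(\g)}a^{\col(\g)}}{(t;q)_{n+1}}
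=\sum_{k\geq0}t^k\bigl([k+1]_q+a[r-1]_a[k]_q\bigr)^n,
\]
the two terms in parentheses coming from the nonnegative and the negative letters of $[-k,k]$. This is the extension in \cite[\S 8]{bz} of a formula of Chow and Gessel~\cite{cg07}; see Davis and Sagan~\cite{ds} for a polyhedral approach. Replacing $(q,a)$ by $(q^r,q)$ gives the Carlitz identity of \cite[\S 8]{bz} for $\fmaj=r\maj+\col$:
\[
\frac{\sum_{\g\in G(r,n)}t^{\des_G(\g)}q^{\fmaj(\g)}}{(t;q^r)_{n+1}}=\sum_{k\geq0}t^k[rk+1]_q^n.
\]

\begin{thebibliography}{99}

\bibitem{bz} R. Biagioli and J. Zeng, \emph{Enumerating wreath products via Garsia-Gessel bijections}, European J. Combin. \textbf{32} (2011), 538--553; arXiv:0909.4009.

\bibitem{bzB} R. Biagioli and J. Zeng, \emph{On some analogues of descent numbers and major index for the hyperoctahedral group}, S\'em. Lothar. Combin. \textbf{61A} (2010), Art.~B61Ak. We refer to the preprint version, arXiv:0909.3961.

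\bibitem{bb05} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{cg07} C.-O. Chow and I. M. Gessel, \emph{On the descent numbers and major indices for the hyperoctahedral group}, Adv. in Appl. Math. \textbf{38} (2007), 275--301.

\bibitem{ds} R. Davis and B. Sagan, \emph{A polyhedral proof of a wreath product identity}, arXiv:1712.00839.

\bibitem{dss} H. K. Dey, U. Shankar and S. Sivasubramanian, \emph{$q$-enumeration of type B and D Eulerian polynomials based on parity of descents}, arXiv:2211.15277.

\bibitem{gg79} A. M. Garsia and I. Gessel, \emph{Permutation statistics and partitions}, Adv. in Math. \textbf{31} (1979), 288--305.

\bibitem{gs78} I. Gessel and R. P. Stanley, \emph{Stirling polynomials}, J. Combin. Theory Ser. A \textbf{24} (1978), 24--33.

\bibitem{mo} M. Moynihan, \emph{The flag descent algebra and the colored Eulerian descent algebra}, arXiv:1210.4122.

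\bibitem{pe} T. K. Petersen, \emph{Two-sided Eulerian numbers via balls in boxes}, Math. Mag. \textbf{86} (2013), 159--176; arXiv:1209.6273.

\bibitem{re93} V. Reiner, \emph{Signed permutation statistics}, European J. Combin. \textbf{14} (1993), 553--567.

\bibitem{xi} T. Xiong, \emph{Generalizations of wreath product identities via Garsia-Gessel bijections}, arXiv:2408.13941.

\end{thebibliography}

\end{document}
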